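\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\MM}{{\mathscr M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bp}{{\bf p}}
\newcommand{\be}{{\bf e}}
\newcommand{\bn}{{\bf n}}
\newcommand{\mm}{{\bf m}}
\newcommand{\bT}{{\bf T}}
\newcommand{\gam}{{\bm\gamma}}

\begin{document}

\title[Greedy Dynamics in Error Diffusion]
{Greedy Dynamics in Error Diffusion:\\
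Single Tiles for Triangles and Multiple Tiles for Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Error diffusion represents a point of a simplex in $\RR^d$ by a
greedily chosen sequence of vertices. Its state evolves under a
piecewise translation. Adler, Nowicki, \'Swirszcz and Tresser proposed
that all orbits are absorbed by an invariant set which tiles $\RR^d$
under the lattice of the simplex. They proved this for non-obtuse
triangles, and left open the obtuse triangles and the higher
dimensions. We settle both cases.
\par
For every triangle, and for every orthocentric simplex in any
dimension, the attractor is a single tile for all inputs outside a
locally finite family of rational hyperplanes. Exceptional inputs do
occur for obtuse triangles. In contrast, for every $d\geq3$ and
$\ell\geq2$ there is an open set of simplices and inputs whose attractor
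covers $\RR^d$ exactly $\ell$ times. Hence the tiling conjecture for
ergodic inputs is true precisely when $d\leq2$. We also show that
ergodicity cannot be removed from the known tiling theorem for acute
simplices.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a tiling phenomenon that has been observed
in one of the basic algorithms of digital printing. A printer has only
a few colors at its disposal, and it renders any other color by a
sequence of dots whose average is correct. In {\em error diffusion},
each dot is chosen so as to make the accumulated error as small as
possible. The same greedy rule appears in scheduling and in
apportionment, and it is the vector form of first order
$\Sigma\Delta$ quantization.

\par
Here is the algorithm for a constant input. Let $\bv_0,\dots,\bv_d$ be
the vertices of a simplex in $\RR^d$, and let
$\bg=\sum\gamma_i\bv_i$, with $\gamma_i>0$ and $\sum\gamma_i=1$, be the
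input. Denote by $Q(\bx)$ the index of the vertex nearest to $\bx$, ties
being broken by a fixed (but arbitrary) order of priority. The states
$\bx[n]$ and the outputs $q[n]$ are defined by
\begin{equation}\label{alg}
q[n]=Q(\bx[n]),\qquad
\bx[n{+}1]=\MM(\bx[n]):=\bx[n]+\bg-\bv_{q[n]}.
\end{equation}
Let $\Lambda$ be the lattice generated by the edges $\bv_i-\bv_j$. A
{\em tile} is a set that meets every coset of $\Lambda$ exactly once.
We say that the {\em tiling property} holds if there is a tile which is
mapped into itself by $\MM$ and which every orbit enters. Modulo
$\Lambda$, the map $\MM$ is a translation of a torus, and the tiling
property says that in the long run the algorithm is nothing more than
this translation. The input is called {\em ergodic} if the translation
is ergodic, i.e., if $1,\gamma_1,\dots,\gamma_d$ are rationally
independent.

\par
Error diffusion is stable on every polytope, even for varying inputs
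\cite{AKMPST}. That the tiling property should hold on every simplex was
proposed by Adler, Nowicki, \'Swirszcz and Tresser \cite{ANST,Nowicki}.
They proved it for intervals and for non-obtuse triangles, and left open
the cases of obtuse triangles and of higher dimensions. With Winograd,
they then proved it for ergodic inputs in {\em acute} simplices, those
whose dihedral angles are all acute \cite{ANSTW}, and they conjectured
that ergodicity is not needed there \cite{ANSTWpre}. For ergodic inputs
and general partitions into $d+1$ pieces, Volk \cite{Volk} showed that
the volume of the attractor is an integer multiple $\ell$ of the volume
of a tile. He asked which values of $\ell$ are possible, and reported
that his experiments always gave $\ell=1$. Recently, Conze, Janson and
\"Oberg \cite{CJO} have made a detailed study of the regular simplex,
where \eqref{alg} is Frege's election method. Related questions for a
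greedy chip-firing game are treated in \cite{LiPropp,HuangTian}.

\par
We start from an idea that Thao and G\"unt\"urk \cite{TG} introduced
for scalar $\Sigma\Delta$ schemes of higher order. If the branches of a
stable piecewise affine map agree modulo a lattice, then the attractor
is spread over a torus in finitely many sheets, and the recurrence of
the toral map carries information about these sheets from one fiber to
the others. We adapt this argument in Section \ref{sec-multi}. It does
not determine the number of sheets, and our work consists in finding
this number.

\par
In Sections \ref{sec-coop} and \ref{sec-ortho} we show that the sheets
can be ordered whenever the altitudes of the simplex have a common
point, and that recurrence then collapses them to one. As a result,
{\em every triangle has the tiling property for every ergodic input},
and indeed for every input outside a locally finite family of rational
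lines (Theorem \ref{thm-ortho}). Section \ref{sec-res} shows that some
inputs must be excluded, both for obtuse triangles and for acute
simplices of dimension at least $4$. The latter fact disproves the
conjecture of \cite{ANSTWpre}.

\par
The altitudes of a tetrahedron need not meet, and here the answer
changes. We prove in Section \ref{sec-burst} that {\em for each $d\geq3$
and each $\ell\geq2$, the attractor has exactly $\ell$ sheets on an open
set of simplices and inputs} (Theorem \ref{thm-multi}). This disproves
the tiling conjecture in all these dimensions, even for almost every
input, and it answers the question of Volk.

\subsection*{Some notation}
Vectors and matrices are written in boldface, $|\cdot|$ is the Euclidean
norm, and $B_R$ is the closed ball of radius $R$ about the origin. The
standard basis vectors are $\be_j$. Inequalities between integer vectors
are meant coordinatewise. We put $\TT=\RR/\ZZ$ and
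$\gam=(\gamma_1,\dots,\gamma_d)$. A {\em rational hyperplane} is a set
of inputs given by an equation $\mm\cdot\gam=m_0$ with
$\mm\in\ZZ^d\setminus\{{\bf 0}\}$ and $m_0\in\ZZ$.

\section{Basic theory of error diffusion}
\label{sec-basic}

Place the origin at the circumcenter of the simplex, and let
$\bt_i:=\bg-\bv_i$. The nearest vertex to $\bx$ is then the one that
maximizes $\bx\cdot\bv_i$, so that
\begin{equation}\label{rule}
\MM(\bx)=\bx+\bt_{Q(\bx)},\qquad
\bx\cdot\bt_{Q(\bx)}=\min_i\,\bx\cdot\bt_i.
\end{equation}
The points $\bt_i$ are affinely independent, and
$\sum\gamma_i\bt_i={\bf 0}$. Conversely, any $d+1$ points whose convex
hull has the origin in its interior arise in this way: take $\bg$ to be
their circumcenter and $\bv_i=\bg-\bt_i$. We call such a tuple a
{\em scheme}. Open sets of schemes correspond to open sets of simplices
and inputs, and the schemes with ergodic input have full measure.

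\par
Let $\beta_1(\bx),\dots,\beta_d(\bx)$ be the coordinates of $\bx$ in the
basis $\bt_0-\bt_j=\bv_j-\bv_0$ of $\Lambda$, and let
$\beta_0=-\beta_1-\dots-\beta_d$. Then
$\beta_j(\bt_i)=\gamma_j-\delta_{ij}$ for all $i$ and $j$, and therefore
\begin{equation}\label{count}
\#\{0\leq k<n: q[k]=j\}=n\gamma_j-\beta_j(\bx[n]-\bx[0]).
\end{equation}
Along an orbit that stays in a given ball, the output $j$ thus has
frequency $\gamma_j$ and recurs with bounded gaps. The projection
$\pi:=(\beta_1,\dots,\beta_d)\bmod 1$ onto $\TT^d$ has the cosets of
$\Lambda$ as its fibers, and it satisfies
\begin{equation}\label{factor}
\pi(\MM(\bx))=\pi(\bx)+\gam.
\end{equation}

\par
Stability is elementary for constant inputs. Choose $0<r\leq\tau$ such
that $\min_i\bx\cdot\bt_i\leq-r|\bx|$ for all $\bx$, and
$|\bt_i|\leq\tau$ for all $i$. If $|\bx|\geq\tau^2/r$, then
$$|\MM(\bx)|^2\leq|\bx|^2-2r|\bx|+\tau^2\leq(|\bx|-r/2)^2.$$
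Otherwise $|\MM(\bx)|\leq R_0:=\tau+\tau^2/r$. Consequently
\begin{equation}\label{stable}
|\MM^n(\bx)|\leq\max\big(|\bx|-nr/2,\;R_0\big).
\end{equation}
The constants $r$ and $R_0$ can be chosen uniformly on a neighborhood of
any scheme.

\section{Stability implies multiple tiling}
\label{sec-multi}

For $R\geq R_0$ the sets $\MM^k(B_R)$ decrease, and by \eqref{stable}
their intersection
$$\Gamma:=\bigcap_{k\geq0}\MM^k(B_R)$$
does not depend on $R$. This bounded Borel set is the {\em attractor}.
It contains all periodic points. The next proposition is the argument of
\cite[Section 5]{TG} in our setting; see also \cite{Volk} for part (c).

\begin{proposition}\label{prop-multi}
\begin{enumerate}
\item[(a)] Let $(\bx_k)$ be a bounded sequence and let $n_k\to\infty$.
If all the points $\MM^{n_k}(\bx_k)$ lie in one coset of some lattice,
then they belong to $\Gamma$ for all large $k$.
\item[(b)] $\MM(\Gamma)=\Gamma$ and $\pi(\Gamma)=\TT^d$.
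\item[(c)] For an ergodic input, the number $\nu(\theta)$ of points in
$\Gamma\cap\pi^{-1}(\theta)$ is almost everywhere constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $B_R$ contain the $\bx_k$, with $R\geq R_0$. The coset meets
$B_R$ in a finite set $E$, and $E\cap\MM^j(B_R)=E\cap\Gamma$ for large
$j$.

(b) Clearly $\MM(\Gamma)\subset\Gamma$. A point $\bx\in\Gamma$ has a
preimage in each $\MM^k(B_R)$. These preimages lie in
$\bx-\bt_0+\Lambda$, so by (a) one of them is in $\Gamma$. Given
$\theta\in\TT^d$, apply (a) to $\MM^k(\bx_k)$, where $(\bx_k)$ is
bounded and $\pi(\bx_k)=\theta-k\gam$. This gives a point of $\Gamma$
over $\theta$.

(c) By (b) and \eqref{factor}, $\nu(\theta+\gam)\leq\nu(\theta)$. The
two sides have the same integral. Hence $\nu$ is invariant almost
everywhere, and ergodicity applies.
\end{proof}

The following property is a quantitative form of single tiling.

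\begin{definition}
A scheme {\em synchronizes} if for each $R$ there is an $M$ such that
\begin{equation}\label{sync}
\MM^M(\bx)=\MM^M(\bx')\quad\mbox{ whenever }\;
\bx,\bx'\in B_R\;\mbox{ and }\;\bx-\bx'\in\Lambda.
\end{equation}
\end{definition}

If \eqref{sync} holds with $R\geq R_0$, then $\MM^M(B_R)$ meets each
coset of $\Lambda$ at most once. It contains $\Gamma$, which meets each
coset at least once. So for a synchronizing scheme, $\Gamma$ is a tile
and absorbs every bounded set in finite time. In particular the tiling
property holds. We shall also need the following lemma, whose proof is
in the Appendix.

\begin{lemma}\label{lem-persist}
Suppose that a scheme with ergodic input synchronizes, and let $R>0$.
Then \eqref{sync} holds, with a single $M$, for all schemes in some
neighborhood of it.
\end{lemma}

\section{Cooperation implies a single tile}
\label{sec-coop}

For $1\leq j\leq d$, let $h_j(\bx):=\bx\cdot(\bt_0-\bt_j)$. This is the
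advantage of the output $j$ over the output $0$ at the point $\bx$.

\begin{definition}
A scheme is {\em cooperative} if, for a suitable labeling of the
vertices,
\begin{equation}\label{coop}
h_j(\bt_i)\geq0\qquad\mbox{for all distinct }\;i,j\in\{1,\dots,d\}.
\end{equation}
\end{definition}

No condition is placed on the numbers $h_j(\bt_0)$. We assume
\eqref{coop} throughout this section. We shall see that the dynamics
preserves an order when it is observed only at the times when the output
is $0$.

\subsection{The return map}
Let $\bT$ be the invertible matrix with columns $\bt_1,\dots,\bt_d$, and
let $\Omega=\{\bx:Q(\bx)=0\}$. Write $\bx\preceq\bx'$ if
$h_j(\bx)\leq h_j(\bx')$ for all $j$. We call $j\geq1$ {\em active} at
$\bx$ if $h_j(\bx)>0$, or if $h_j(\bx)=0$ and $j$ has priority over $0$.
A nonzero output is always active, and $\Omega$ consists of the points
at which no index is active. In particular, $\bx\preceq\bx'\in\Omega$
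implies $\bx\in\Omega$.

\par
Given $\bx\in\RR^d$ and $\bn\in\ZZ^d$, follow the orbit of $\bx+\bT\bn$
until it is in $\Omega$ for the first time, possibly after no steps at
all. This happens eventually, by \eqref{count}. Write the point reached
as $\bx+\bT S(\bx,\bn)$, with $S(\bx,\bn)\in\ZZ^d$. The next lemma is
the least action principle of chip-firing \cite{BLS,FLP}.

\begin{lemma}\label{lem-least}
$S(\bx,\bn)$ is the least integer vector $\mm\geq\bn$ with
$\bx+\bT\mm\in\Omega$. Hence $S(\bx,\bn)\leq S(\bx',\bn')$ whenever
$\bx\preceq\bx'$ and $\bn\leq\bn'$.
\end{lemma}

\begin{proof}
Let $\mm\geq\bn$ and $\bx+\bT\mm\in\Omega$. Suppose that the orbit has
reached $\bx+\bT{\bf k}$ with ${\bf k}\leq\mm$, and that the output
there is $j\neq0$. If $k_j=m_j$, then \eqref{coop} gives
$h_j(\bx+\bT\mm)\geq h_j(\bx+\bT{\bf k})$. Then $j$ would be active at
$\bx+\bT\mm$, which is impossible. So ${\bf k}+\be_j\leq\mm$, and by
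induction $S(\bx,\bn)\leq\mm$. For the second claim take
$\mm=S(\bx',\bn')$.
\end{proof}

\subsection{The lowest sheet of the attractor}
Modulo the lattice $\bT\ZZ^d$, the first return map to $\Omega$ is the
translation by $\bt_0$. The fibers of $\Gamma\cap\Omega$ over this new
torus are described by the finite sets
$$A(\bx):=\{\bn\in\ZZ^d:\bx+\bT\bn\in\Gamma\cap\Omega\}.$$

\begin{proposition}\label{prop-sheet}
Each $A(\bx)$ has a least element $N(\bx)$. Moreover,
\begin{enumerate}
\item[(a)] $N(\bx)\leq N(\bx')$ if $\bx\preceq\bx'$,
\item[(b)] $N(\bx+\bt_0)=S(\bx+\bt_0,N(\bx))$,
\item[(c)] $N(\bx+\bT\mm)=N(\bx)-\mm$ for $\mm\in\ZZ^d$, and
$N(\bx)+\bT^{-1}\bx$ is bounded on $\RR^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\MM(\Gamma)=\Gamma$, each point of $\Gamma$ has an infinite
backward orbit in $\Gamma$, and this orbit visits $\Omega$ by
\eqref{count}. Therefore $S(\bx,\cdot)$ maps $A(\bx-\bt_0)$ onto
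$A(\bx)$. The composition
$$S^k_\bx:=S(\bx,\cdot)\circ S(\bx-\bt_0,\cdot)\circ\dots\circ
S(\bx-(k{-}1)\bt_0,\cdot)$$
then maps $A(\bx-k\bt_0)$ onto $A(\bx)$.

For any $\bn$, the point $\bx+\bT S^k_\bx(\bn)\in\Omega$ is reached from
$\bx-(k{-}1)\bt_0+\bT\bn$ in at least $k-1$ steps. Proposition
\ref{prop-multi}(a) shows that if $\bn_k-k\bT^{-1}\bt_0$ is bounded,
then
\begin{equation}\label{pull}
S^k_\bx(\bn_k)\in A(\bx)\qquad\mbox{for all large }k.
\end{equation}
In particular $A(\bx)$ is never empty.

Now let $\bx\preceq\bx'$, and let $\bn_k$ be the coordinatewise minimum
of the set $A(\bx-k\bt_0)\cup A(\bx'-k\bt_0)$. As $\Gamma$ is bounded,
all elements of this set are within a distance of $k\bT^{-1}\bt_0$ that
is bounded independently of $k$. The same is then true of $\bn_k$, so
\eqref{pull} applies. By Lemma \ref{lem-least}, $S^k_\bx(\bn_k)$ is a
lower bound for $A(\bx)\cup A(\bx')$. This proves that $N(\bx)$ exists,
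and also (a). A monotone surjection sends the least element to the least
element, which gives (b). Part (c) is clear from the definition.
\end{proof}

\subsection{Sliding the sheet}
We now trap an arbitrary orbit between two translates of the lowest
sheet, and move these translates toward each other. The argument is
modeled on the sliding method for elliptic equations \cite{BN}, with
recurrence on the torus in the place of the strong maximum principle.
Let $H$ be the least altitude of the simplex and $D$ its diameter.

\begin{theorem}\label{thm-coop}
A scheme that satisfies \eqref{coop} synchronizes, provided that the
group $\ZZ\bt_0+\Lambda$ meets every open ball of radius
$\gamma_0H^2/(6D)$. In particular, every cooperative scheme with ergodic
input synchronizes.
\end{theorem}

\begin{proof}
Define $\bw$ by $h_j(\bw)=1$ for all $j$. Then $1/|\bw|$ is the altitude
from $\bv_0$. Put ${\bm\alpha}=-\bT^{-1}\bw$. By Proposition
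\ref{prop-sheet}, $N(\bx+s\bw)$ is non-decreasing in $s\in\RR$, and
\begin{equation}\label{slope}
N(\bx+s\bw)=s{\bm\alpha}+O(1),
\end{equation}
uniformly for $\bx$ in bounded sets. Hence all $\alpha_j\geq0$. In fact
all $\alpha_j>0$, because
$1=-\sum_i\alpha_ih_j(\bt_i)\leq-\alpha_jh_j(\bt_j)$. Since
$\bw\cdot\bt_0=1-\gamma_0$, we have $\bw\cdot\bt_i=-\gamma_0$ for
$i\geq1$, and so $\sum\alpha_j=|\bw|^2/\gamma_0$.

We first find a flat part of the sheet. Let
$\delta=\gamma_0/(3|\bw|^2)$. The integer vectors $N(2k\delta\bw)$ are
non-decreasing in $k$, and the sum of their coordinates is $2k/3+O(1)$.
So two consecutive ones are equal, say those with $2k\delta=s_0$ and
$2k\delta=s_0+2\delta$. By monotonicity, $N$ is constant on the box
where $s_0\leq h_j\leq s_0+2\delta$ for all $j$. With Proposition
\ref{prop-sheet}(c), this yields
\begin{equation}\label{flat}
N(\bx+\delta\bw)=N(\bx)\quad\mbox{ for }\;
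\bx\in U:=\{s_0<h_j<s_0+\delta\mbox{ for all }j\}+\bT\ZZ^d.
\end{equation}
The open set $U$ contains a ball of radius
$\delta/(2D)\geq\gamma_0H^2/(6D)$. Also
$\ZZ\bt_0+\Lambda=\ZZ\bt_0+\bT\ZZ^d$. By hypothesis, therefore, the sets
$U-k\bt_0$, $k\in\ZZ$, cover the compact group $\RR^d/\bT\ZZ^d$.
Finitely many of them suffice. So there is a $k_0$ such that any $k_0$
consecutive terms of any progression with difference $\bt_0$ include a
point of $U$.

Let $\bx\in B_R$, where $R\geq R_0$, and put $\bx_k=\bx+k\bt_0$. The
successive visits of the orbit of $\bx$ to $\Omega$ are the points
$\bx_k+\bT\bn_k$, where
$$\bn_0=S(\bx,{\bf 0}),\qquad\bn_{k+1}=S(\bx_{k+1},\bn_k).$$
The vector $\bn_0$ is bounded in terms of $R$. By \eqref{slope}, there
is an integer $p_0=p_0(R)\geq0$ such that
\begin{equation}\label{trap}
N(\bx_k-p\,\delta\bw)\leq\bn_k\leq N(\bx_k+p'\delta\bw)
\end{equation}
holds for $k=0$ and $p=p'=p_0$. As long as $p,p'\geq0$, Lemma
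\ref{lem-least} and Proposition \ref{prop-sheet}(b) show that
\eqref{trap} passes from $k$ to $k+1$. By \eqref{flat}, we may lower a
positive $p$ by one whenever $\bx_k-p\,\delta\bw\in U$, and a positive
$p'$ by one whenever $\bx_k+(p'-1)\delta\bw\in U$. Each of these events
occurs within $k_0$ returns. We conclude that
\begin{equation}\label{locked}
\bn_k=N(\bx+k\bt_0)\qquad\mbox{for all }k\geq p_0k_0.
\end{equation}

Finally, let $\bx'\in B_R$ be congruent to $\bx$ modulo $\Lambda$. Then
$\bx'=\bx+m_0\bt_0+\bT\mm$ with $m_0+m_1+\dots+m_d=0$, and these
integers are bounded in terms of $R$. Take $k=p_0k_0+|m_0|$. By
\eqref{locked} and Proposition \ref{prop-sheet}(c), the vectors $\bn'_k$
that belong to $\bx'$ satisfy $\bn'_{k-m_0}=\bn_k-\mm$. Thus the visit
number $k$ of the first orbit and the visit number $k-m_0$ of the second
are at the same point. They also occur at the same time, since
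$$(k-m_0)+\sum_{j=1}^d(\bn_k-\mm)_j=k+\sum_{j=1}^d(\bn_k)_j.$$
By \eqref{count}, this time is bounded in terms of $R$.
\end{proof}

\section{Triangles and orthocentric simplices}
\label{sec-ortho}

A simplex is {\em orthocentric} if the lines carrying its altitudes have
a common point. This point need not lie in the simplex. Every triangle
is orthocentric.

\begin{theorem}\label{thm-ortho}
Consider any triangle, or more generally any orthocentric simplex, and
let $K$ be a compact subset of its interior. There are finitely many
rational hyperplanes such that the scheme synchronizes for every input
in $K$ which lies on none of them. In particular, for every ergodic
input, $\Gamma$ is a tile and absorbs each bounded set in finite time.
\end{theorem}

\begin{proof}
Let ${\bf o}$ be the common point of the altitudes, so that
$(\bv_i-{\bf o})\cdot(\bv_j-\bv_k)=0$ for $i\notin\{j,k\}$. Given the
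input $\bg$, label the vertices so that $\bv_0$ minimizes
$(\bg-{\bf o})\cdot\bv_i$. For distinct $i,j\geq1$ we get
$$h_j(\bt_i)=(\bg-\bv_i)\cdot(\bv_j-\bv_0)
=(\bg-{\bf o})\cdot(\bv_j-\bv_0)\geq0.$$
So every input gives a cooperative scheme.

The group $\ZZ\bt_0+\Lambda=\sum\ZZ\bt_i$ does not depend on the
labeling, and for $\bg\in K$ the radius in Theorem \ref{thm-coop}
exceeds some fixed $\rho>0$. Now fix one labeling. Choose a real
trigonometric polynomial $P$ on $\TT^d$ that has positive mean and is
negative outside $\pi(B_\rho)$. Suppose that $\mm\cdot\gam\notin\ZZ$ for
each nonzero frequency $\mm$ of $P$. This excludes finitely many
rational hyperplanes from $K$. For every $\theta$, the averages of
$P(\theta+k\gam)$ over $k$ then converge to the mean of $P$. Hence
$\theta+k\gam\in\pi(B_\rho)$ for some $k$. This says that
$\ZZ\bt_0+\Lambda$ meets every closed ball of radius $\rho$, and Theorem
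\ref{thm-coop} applies.
\end{proof}

\noindent{\bf Note:} No set of measure zero is discarded here. The map
$\pi$ is a bijection from $\Gamma$ onto $\TT^d$, and it conjugates $\MM$
with the translation by $\gam$.

\section{Resonant inputs}
\label{sec-res}

Non-obtuse triangles have no exceptional inputs \cite{ANST}. We show
that this extends neither to obtuse triangles nor to acute simplices of
higher dimension. The tiling property forces congruent orbits to merge,
so it fails as soon as two distinct periodic points are congruent modulo
$\Lambda$.

\begin{theorem}\label{thm-res}
Let the input be the centroid. The tiling property fails
\begin{enumerate}
\item[(a)] for some obtuse triangles,
\item[(b)] for some acute simplices in each dimension $d\geq4$.
\end{enumerate}
In both cases $\Gamma$ overlaps one of its nonzero lattice translates in
a set with non-empty interior.
\end{theorem}

\begin{proof}
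(a) Let $\bt_0=(1,2\eta)$, $\bt_1=(2,-\eta)$ and $\bt_2=(-3,-\eta)$,
where $0<\eta\leq1/5$. The triangle is obtuse at $\bv_0$. At
$\bx=(a,-c/\eta)$ the three numbers $\bx\cdot\bt_i$ are
$$a-2c,\qquad 2a+c,\qquad -3a+c.$$
For $0<c<2/3$, the pair $(a,c)$ therefore runs through the cycle
$$(0,c)\mapsto(1,c-2\eta^2)\mapsto(-2,c-\eta^2)\mapsto(0,c),$$
with outputs $0,2,1$ and without ties. The lattice vector
$5(\bt_1-\bt_0)-(\bt_1-\bt_2)$ leaves $a$ unchanged and raises $c$ by
$15\eta^2<2/3$. This gives two congruent periodic points.

(b) Let $L=d+1$ and $0<\eta^2<1/(8L)$. Take a translate of the simplex
$$\bv_0=\eta\be_2,\qquad\bv_1=\eta\be_2+\be_1,\qquad\bv_2={\bf 0},
\qquad\bv_j=\be_j\quad(3\leq j\leq d).$$
With $\bx$ measured from the circumcenter, the output maximizes
$\bx\cdot\bv_i$. Start at
$$x_j=\frac{1/2-j}{L}\quad(j\neq2),\qquad x_2=\eta c,\qquad
0<c<2-\frac4L.$$
We claim that $q[n]=n$ for $0\leq n\leq d$, without ties, so that the
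point is periodic. Assume this for the times before $n$. For $j\neq2$,
the coordinate $x_j[n]$ equals $1/(2L)$ if $n=j$, and is at most
$-1/(2L)$ otherwise. Also $|\eta x_2[n]|<2\eta^2<1/(4L)$. This proves
the claim for $n\notin\{0,2\}$. At the times $0$ and $2$, the output is
$0$ if $x_2[n]>0$ and $2$ if $x_2[n]<0$. As $x_2[0]=\eta c>0$ and
$x_2[2]=\eta(c-2+4/L)<0$, the claim follows. The vector $\bv_0-\bv_2$
raises $c$ by $1$, and $2-4/L>1$. So again there are two congruent
periodic points.

The gradients of the barycentric coordinates of this simplex are
$$\be_2/\eta-\be_1,\qquad\be_1,\qquad
-\be_2/\eta-\be_3-\dots-\be_d,\qquad\be_3,\;\dots,\;\be_d.$$
Their Gram matrix has no positive entry off the diagonal. Add to it a
small positive multiple of the matrix $(L\delta_{ij}-1)$. The sum is
positive semidefinite with the same kernel, so it is the corresponding
Gram matrix of a nearby simplex. That simplex is acute, since all
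entries off the diagonal are now negative. Keep the centroid as input,
and keep the coordinates $\beta_j$ of the two starting points. As there
were no ties, the first $L$ outputs do not change, and the two points
remain periodic and congruent.

In both (a) and (b), the absence of ties shows that all points near
these periodic points are periodic too.
\end{proof}

\section{Attractors of arbitrary multiplicity}
\label{sec-burst}

Fix $d\geq3$ and $\ell\geq2$. We shall use a simplex with one very small
facet, and an input very close to that facet. The opposite vertex is
then chosen rarely. The shape of the facet will force it to be chosen in
bursts of exactly $\ell$. Thus the state remembers, modulo $\ell$, how
often this vertex has been used, and the torus does not carry that
information.

\subsection{A continuous model}
In $\RR^{d-1}=\RR^2\times\RR^{d-3}$, let
$$\bu_0^*=(2,-1,{\bf 0}),\qquad\bu_1^*=(4,1,{\bf 0}),\qquad
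\bu_j^*=(-1,0,{\bf f}_j)\quad(2\leq j\leq d-1).$$
Here the ${\bf f}_j$ are the vertices of a regular simplex centered at
the origin, with ${\bf f}_j\cdot{\bf f}_k=-4$ for $j\neq k$. For $d=3$
the last component is absent. Up to a factor, the only linear relation
among these vectors is
$\bu_0^*+\bu_1^*+\frac6{d-2}\sum_{j\geq2}\bu_j^*={\bf 0}$, so they form
a scheme in $\RR^{d-1}$. It satisfies \eqref{coop} with strict
inequalities, because for distinct $j,k\geq2$
\begin{equation}\label{strict}
\bu_1^*\cdot\bu_j^*=-4,\quad\bu_j^*\cdot\bu_k^*=-3,\quad
\bu_j^*\cdot\bu_0^*=-2,\quad\bu_1^*\cdot\bu_0^*=7.
\end{equation}

\par
A polygonal path $\bY(s)$ is a {\em descent path} if, except at finitely
many times, its velocity is a convex combination of those $\bu_i^*$ that
minimize $\bY(s)\cdot\bu_i^*$. We need such paths only in the plane
$\RR^2\times\{{\bf 0}\}$, where the numbers to be compared are
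$2y_1-y_2$, $4y_1+y_2$ and $-y_1$. For $0\leq b<a$ and $c=(a+4b)/5$, the
path
\begin{equation}\label{path}
(-a,b)\;\longrightarrow\;(-c,c)\;\longrightarrow\;(c/7,\,3c/7)
\;\longrightarrow\;(0,0),
\end{equation}
with velocities $(4,1)$, $(2,-1)$ and
$\frac3{10}(2,-1)+\frac7{10}(-1,0)$, is a descent path. Indeed, on its
three legs we have, respectively,
$$y_1\leq-y_2\leq0,\qquad y_2\geq\max(-y_1,3y_1),\qquad y_2=3y_1\geq0.$$
The essential feature is that $y_1$ overshoots: it increases strictly up
to $c/7$ before it returns to $0$.

\par
Given $\kappa>0$, we define paths $\bY_1,\bY_2,\dots$ of the form
\eqref{path}, with parameters $a_m,b_m,c_m$. Begin with
$(a_1,b_1)=(1,0)$. If $c_m/7>m\kappa$, then $\bY_m$ first meets the line
$y_1=m\kappa$ in the interior of its second leg. We let $\bY_{m+1}$
start from this point translated by $-\be_1$. Thus
$$a_{m+1}=1-m\kappa,\qquad b_{m+1}=\frac{c_m-m\kappa}2,\qquad
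c_{m+1}=\frac{1+2c_m-3m\kappa}5.$$
By induction $c_m<1/3$, and so $0<b_{m+1}<a_{m+1}$, as \eqref{path}
requires. The solution of the recursion is
$$c_m=(1+5\kappa)\sigma_m-m\kappa,\qquad
\sigma_m:=\tfrac13\big(1-(2/5)^m\big).$$
Hence $c_m/7-m\kappa$ has the sign of $\sigma_m/m-8\kappa/(1+5\kappa)$.
The sequence $\sigma_m/m$ decreases strictly from $1/5$ to $0$. We can
therefore fix $\kappa$ such that
\begin{equation}\label{kappa}
c_m/7>m\kappa\quad(1\leq m<\ell),\qquad c_\ell/7<\ell\kappa.
\end{equation}
For instance, $\kappa=1/49$ works for $\ell=2$. Put
$\zeta_*=\sqrt\kappa$.

\subsection{The schemes}
Write $\bx=(\by,z)\in\RR^{d-1}\times\RR$. For small $\eps>0$, let
\begin{equation}\label{family}
\bt_i=(\eps\bu_i,\eta)\quad(0\leq i<d),\qquad\bt_d=-(\bp,\zeta),
\end{equation}
where
\begin{equation}\label{range}
|\bu_i-\bu_i^*|<\eps,\qquad|\bp-\be_1|<\eps,\qquad|\zeta-\zeta_*|<\eps,
\qquad0<\eta<\eps^2.
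\end{equation}
In the rest of this section, $O(\cdot)$ and $o(\cdot)$ refer to
$\eps\to0$. They are uniform in the parameters \eqref{range} and in the
orbit considered.

\par
The point $\eta\bp/(\eps\zeta)=O(\eps)$ has positive barycentric
coordinates $\lambda_i$ with respect to the $\bu_i$, and
$\sum_{i<d}\lambda_i\bt_i+(\eta/\zeta)\bt_d={\bf 0}$. Since the $\bt_i$
span $\RR^d$, they form a scheme. For this scheme,
\begin{equation}\label{betad}
\gamma_d=\frac\eta{\zeta+\eta},\qquad\beta_d(\bx)=\frac z{\zeta+\eta}.
\end{equation}
A step with output $d$ will be called a {\em jump}. By \eqref{rule}, a
jump is forced where
$$J(\bx):=\by\cdot\bp+\eps\min_i\by\cdot\bu_i+(\zeta+\eta)z$$
is positive, and it is impossible where $J$ is negative. Between jumps,
$z$ grows by $\eta$ at each step, and $\by/\eps$ follows the
$(d-1)$-dimensional scheme $(\bu_i)$. So, by \eqref{stable}, $n$ steps
without a jump give
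\begin{equation}\label{fine}
|\by[n]|\leq\max\big(|\by[0]|-n\eps r/2,\;\eps R_0\big),
\end{equation}
where $r$ and $R_0$ now denote constants valid for all schemes near
$(\bu_i^*)$.

\subsection{Bursts}
An {\em ignition} is a jump made from a point with
$|\bx|\leq\sqrt\eps$. We assume from now on that $\eps$ is sufficiently
small.

\begin{lemma}\label{lem-ignite}
\begin{enumerate}
\item[(a)] Starting from a point with $|\by|=O(\eps)$ and
$z\leq O(\eps)$, the next jump is an ignition.
\item[(b)] Every forward orbit contains an ignition. Every two-sided
orbit in $\Gamma$ contains ignitions arbitrarily far in the past.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Up to the next jump we have $|\by|=O(\eps)$ by \eqref{fine}, and
hence $J=(\zeta+\eta)z+O(\eps)$. As $z$ grows in steps of size $\eta$,
the jump is made from a point with $|z|=O(\eps)$.

(b) Let $F(\bx)=-\min_i\bx\cdot\bt_i$. Then
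$$|\bx[n{+}1]|^2-|\bx[n]|^2=|\bt_{q[n]}|^2-2F(\bx[n]).$$
By \eqref{count}, the forward or backward averages of $2F$ along a
bounded orbit converge to $\sum\gamma_i|\bt_i|^2=O(\eps^2)$. So there
are arbitrarily remote times at which $F=O(\eps^2)$. At such a time,
$$\eps r|\by|-\eta z\leq O(\eps^2),\qquad
\by\cdot\bp+\zeta z\leq O(\eps^2).$$
The second inequality gives $z\leq O(|\by|+\eps^2)$. Since
$\eta<\eps^2$, the first one then gives $|\by|=O(\eps)$, and so
$z\leq O(\eps)$. By (a) the next jump is an ignition. Jumps recur with
bounded gaps, so both claims follow.
\end{proof}

\begin{lemma}\label{lem-burst}
Suppose that an ignition occurs at time $0$. There is a time
$n_1=O(1/\eps)$ such that exactly $\ell$ jumps occur at the times
$0\leq n<n_1$, only the first of them is an ignition, and
$$|\by[n_1]|\leq\eps R_0,\qquad z[n_1]=-\ell\zeta_*+o(1).$$
The next jump is again an ignition.
\end{lemma}

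\begin{proof}
We show by induction on $m\leq\ell$ that the $m$th jump lands at
$(\bY_m(0),-m\zeta_*)+o(1)$. This is clear for $m=1$. Assume it for $m$.
Let $\by(s)$ be the polygonal path whose value at $s=n\eps$ is the
horizontal position $n$ steps after the landing, computed as if no
further jump occurred. It is bounded, by \eqref{fine}. Write
$\bY=\bY_m$ and $\varphi(\by)=\min_i\by\cdot\bu_i^*$. For almost every
$s$,
$$\by\cdot\dot\by\leq\varphi(\by)+O(\eps)\leq\by\cdot\dot\bY+O(\eps),
\qquad
\bY\cdot\dot\bY=\varphi(\bY)\leq\bY\cdot\dot\by+O(\eps).$$
Adding these gives $\frac{d}{ds}|\by-\bY|^2\leq O(\eps)$. (This is the
usual contraction estimate for the gradient flow of a convex function
\cite{Brezis}.) The path $\bY_m$ has a fixed finite duration, which
corresponds to $O(1/\eps)$ steps. Throughout this time,
$$\by(s)=\bY_m(s)+o(1),\qquad z=-m\zeta_*+o(1),\qquad
J=\bY_m(s)\cdot\be_1-m\kappa+o(1).$$

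Let $m<\ell$. By \eqref{kappa}, the function
$\bY_m(s)\cdot\be_1-m\kappa$ is negative at $s=0$ and increases strictly
up to and beyond its first zero. So the next jump occurs within $o(1)$
of that zero, and it lands at $(\bY_{m+1}(0),-(m{+}1)\zeta_*)+o(1)$. It
is not an ignition, since it is made from the height $-m\zeta_*+o(1)$.

Let $m=\ell$. Then $J\leq c_\ell/7-\ell\kappa+o(1)<0$ along the whole
path, and the orbit reaches $\by=o(1)$ without a jump. By \eqref{fine},
a further $o(1/\eps)$ steps bring it to $|\by|\leq\eps R_0$; during
these steps $J=-\ell\kappa+o(1)<0$. This defines $n_1$. The last claim
is Lemma \ref{lem-ignite}(a).
\end{proof}

We say that the orbit is {\em bursting} at the times $0\leq n<n_1$, and
that it is {\em at rest} from $n_1$ until the next ignition. At rest,
$|\by|\leq\eps R_0$, and $\beta_d$ grows in steps of size $\gamma_d$
from $-\ell+o(1)$ to $o(1)$.

\subsection{The multiplicity and the spectrum}

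\begin{theorem}\label{thm-multi}
For every $d\geq3$ and $\ell\geq2$, there is a non-empty open set of
schemes in $\RR^d$ with the following properties.
\begin{enumerate}
\item[(a)] $\Gamma$ meets every coset of $\Lambda$ in exactly $\ell$
points, and the tiling property fails.
\item[(b)] There is a Borel bijection from $\Gamma$ onto $\TT^d$ which
conjugates $\MM$ with the translation by
$\tilde\gam:=(\gamma_1,\dots,\gamma_{d-1},\gamma_d/\ell)$.
\item[(c)] If the input is ergodic, then no measurable tile is mapped
into itself by $\MM$, even up to sets of measure zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a small $\eps$. By \eqref{strict}, all schemes $(\bu_i)$ allowed by
\eqref{range} are cooperative. Choose one with ergodic input. By Theorem
\ref{thm-coop} and Lemma \ref{lem-persist}, it has an open neighborhood
on which \eqref{sync} holds with $R=R_0$ and a single $M$. We restrict
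$(\bu_i)$ to this neighborhood and require also that $\eta<\zeta/(4M)$.
The rotated copies of the resulting schemes \eqref{family} form an open
set, because for any nearby scheme a small rotation makes the hyperplane
through $\bt_0,\dots,\bt_{d-1}$ horizontal. It suffices to treat the
schemes \eqref{family} themselves.

\smallskip
{\em A larger torus.} Let $\chi(\bx)$ be the number of jumps that
precede the first ignition in the orbit of $\bx$. It is a Borel
function. By Lemma \ref{lem-burst}, it decreases by $1$ modulo $\ell$ at
each jump, and it does not change at the other steps. Hence the function
$$\psi:=(\beta_d-\chi)/\ell\bmod1$$
satisfies $\psi\circ\MM=\psi+\gamma_d/\ell$. Put
$\tilde\pi=(\beta_1,\dots,\beta_{d-1},\psi)\bmod1$. Then
$\tilde\pi\circ\MM=\tilde\pi+\tilde\gam$, and $\pi$ is obtained from
$\tilde\pi$ by multiplying the last coordinate by $\ell$. We shall prove
that $\tilde\pi$ is a bijection from $\Gamma$ onto $\TT^d$. This gives
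(b) and the count in (a). It also shows that $\MM$ is injective on
$\Gamma$. So distinct congruent points of $\Gamma$ never merge, and the
tiling property fails.

\smallskip
{\em Surjectivity.} Given $\theta\in\TT^d$, choose $\bx$ with
$-\ell-1\leq\beta_d(\bx)<-1$ such that
$(\beta_1,\dots,\beta_{d-1},\beta_d/\ell)(\bx)=\theta\bmod1$. By adding
an integer combination of the vectors
\begin{equation}\label{horiz}
\bt_0-\bt_j=(\eps(\bu_0-\bu_j),0),\qquad1\leq j<d,
\end{equation}
we can arrange that $|\by|=O(\eps)$. Then $\chi(\bx)=0$ by Lemma
\ref{lem-ignite}(a), and so $\tilde\pi(\bx)=\theta$. Thus $\tilde\pi$
maps a bounded set onto $\TT^d$. Take $\bx_k$ in this set with
$\tilde\pi(\bx_k)=\theta-k\tilde\gam$. The points $\MM^k(\bx_k)$ all lie
in $\tilde\pi^{-1}(\theta)$, hence in one coset of $\Lambda$. By
Proposition \ref{prop-multi}(a), one of them is in $\Gamma$.

\smallskip
{\em Injectivity.} Let $\bx[0],\bx'[0]\in\Gamma$ have the same image
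under $\tilde\pi$, and extend them to two-sided orbits in $\Gamma$. The
images then agree at all times. By Lemmas \ref{lem-ignite}(b) and
\ref{lem-burst}, each orbit is at every time either bursting or at rest.
Moreover, there is an $n<-M$ at which the first orbit is at rest and
$\beta_d(\bx[n])=-1/2+o(1)$. Since $\chi=0$ at rest, the common value of
$\psi$ at this time is $-1/(2\ell)+o(1)$.

At an ignition we have $\psi=o(1)$. A burst lasts $O(1/\eps)$ steps, and
$\psi$ changes by $O(\eps^2)$ at each step. Therefore
\begin{equation}\label{phase}
\psi=o(1)\bmod1\qquad\mbox{throughout a burst.}
\end{equation}
It follows that the second orbit is also at rest at time $n$. So
$\beta_d(\bx'[n])$ lies between $-\ell+o(1)$ and $o(1)$, and it is
congruent to $\beta_d(\bx[n])$ modulo $\ell$. This forces the two values
to be equal. Hence $\bx'[n]-\bx[n]$ is an integer combination of the
vectors \eqref{horiz}. In other words, $z'[n]=z[n]$, and the points
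$\by[n]/\eps$ and $\by'[n]/\eps$ of $B_{R_0}$ are congruent modulo the
lattice of the scheme $(\bu_i)$. As $M\gamma_d<1/4$, both orbits stay at
rest for the next $M$ steps. By the choice of $M$ they merge during
these steps. Thus $\bx[0]=\bx'[0]$.

\smallskip
{\em Proof of} (c). On such a tile, $\pi$ would be a measurable
isomorphism between $\MM$ and the translation by $\gam$. The function
$e^{2\pi i\psi}$ would give an eigenfunction of this translation with
frequency $\gamma_d/\ell$. Comparing Fourier coefficients, we would get
$\gamma_d/\ell\in\mm\cdot\gam+\ZZ$ for some $\mm\in\ZZ^d$. This
contradicts the rational independence of $1,\gamma_1,\dots,\gamma_d$.
\end{proof}

\noindent{\bf Note:} The extra sheets can be seen in the output. By
\eqref{phase}, all jumps of an orbit in $\Gamma$ occur at nearly the
same value of $\psi$, so that
$$\liminf_{n\to\infty}\;\frac1n\,
\Big|\sum_{0\leq k<n,\;q[k]=d}e^{-2\pi ik\gamma_d/\ell}\Big|
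\geq(1-o(1))\,\gamma_d.$$
The output thus contains a tone at the subharmonic frequency
$\gamma_d/\ell$.

\section{Further remarks}

Theorems \ref{thm-ortho} and \ref{thm-multi} show that the tiling
property holds for all simplices and all ergodic inputs if and only if
$d\leq2$. Several finer questions are not decided by our arguments.

\par 1. \textit{Which tetrahedra have the tiling property for all
ergodic inputs?} The acute ones do by \cite{ANSTW}, and the orthocentric
ones do by Theorem \ref{thm-ortho}. Our counterexamples are long and
thin, and we have not estimated how small $\eps$ must be.

\par 2. \textit{Which inputs are exceptional for a given obtuse
triangle?} Theorem \ref{thm-ortho} allows the exceptional lines to
accumulate at the boundary. We do not know whether finitely many lines
always suffice.

\par 3. \textit{Does an acute tetrahedron have exceptional inputs?} This
is the one dimension that lies between the result of \cite{ANST} and
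Theorem \ref{thm-res}(b).

\section*{Appendix. Proof of Lemma \ref{lem-persist}}

Enlarge $R$ so that $B_R$ is mapped into itself by all schemes near the
given one. We compare different schemes by means of their coordinates
$(\beta_1,\dots,\beta_d)$. In these coordinates the lattice is always
$\ZZ^d$, and a step with output $j$ adds $\gam-\be_j$, where
$\be_0={\bf 0}$. So whether two congruent points merge depends only on
their integer difference and on their outputs.

\par
Ties occur only on finitely many hyperplanes. We can therefore choose
$\theta\in\TT^d$ such that, for the given scheme, no orbit starting in
$\pi^{-1}(\theta)$ ever meets a tie. The finitely many points of
$\pi^{-1}(\theta)\cap B_{R+1}$ merge within some time $M_1$. Their first
$M_1$ outputs are unchanged when $\theta$ and the scheme are moved
slightly. The moved points include all points of the moved fiber that
lie in $B_R$. Hence there is an open set $V\ni\theta$ such that, for all
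nearby schemes, congruent points of $B_R\cap\pi^{-1}(V)$ merge within
$M_1$ steps.

\par
Let $V'$ be a non-empty open set whose closure lies in $V$. Since the
input is ergodic, the sets $V'-k\gam$, $0\leq k\leq M_2$, cover $\TT^d$
for some $M_2$. Then the sets $V-k\gam'$, $0\leq k\leq M_2$, cover
$\TT^d$ for all $\gam'$ near $\gam$. So \eqref{sync} holds with
$M=M_1+M_2$ for all nearby schemes. \hfill$\Box$

\end{document}
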